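\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,geometry}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}

\newcommand{\Mb}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\Bb}{\overline{\mathcal{B}}_3}
\newcommand{\Hb}{\overline{\mathcal{H}}_3}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The bielliptic class in genus $3$ via plane quartics}
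\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Faber and Pagani, as corrected by van Zelm, for the class of the bielliptic locus in $\Mb3$. Once elliptic tails are replaced by cusps, this class is the push-forward of a top Chern class away from the hyperelliptic divisor. Two coefficients remain, and two transversal counts determine them. The proof needs no knowledge of the codimension-$2$ Chow group of $\Mb3$, and all calculations are done by hand.
\end{abstract}
\maketitle

\section{The main result}

A smooth curve of genus $3$ is bielliptic if it has an involution whose quotient has genus $1$. The closure $\Bb$ of the locus of these curves has codimension $2$ in the stack $\Mb3$ of stable curves. Faber and Pagani \cite[Theorem 1]{FP} gave a formula for its class in terms of $\lambda$, $\delta_0$, $\delta_1$, and $\kappa_2$. That formula is \emph{incorrect as printed}, as we check directly in Remark \ref{error}. It was corrected by van Zelm \cite[(3.5)]{vZ}; we take this attribution from the introduction of \cite{Li}. Our purpose is to give a simple proof of the corrected statement.

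\begin{theorem}\label{main}
In $A^2_{\mathbb{Q}}(\Mb3)$, the stack class of the bielliptic locus is
\[
[\Bb]=\frac{1917}{2}\lambda^2-\frac{369}{2}\lambda\delta_0-417\lambda\delta_1+9\delta_0^2+\frac{87}{2}\delta_0\delta_1+\frac{105}{2}\delta_1^2-\frac92\kappa_2 .
\]
\end{theorem}

\begin{proof}
Let $T\colon\Mb3\to\cP$ be the morphism to the stack of pseudostable curves that replaces elliptic tails by cusps. On $\cP$, let $c_1,c_2$ be the Chern classes of the Hodge bundle, $h$ the class of the hyperelliptic divisor, and $\cB$ the bielliptic locus. A computation with plane quartics (Corollary \ref{shape}) gives
\[
[\cB]=30c_1^2-15c_2+u\,c_1h+v\,h^2
\]
for some $u,v\in\mathbb{Q}$. By Proposition \ref{pullback} we have $T^*[\cB]=[\Bb]+24\delta_{11}$, where $\delta_{11}$ is the class of the locus of curves with at least two elliptic tails. The two counts of Section \ref{tests} give $u=18$ and $v=9$. Omitting $T^*$ from the notation, we obtain
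\begin{equation}\label{short}
[\Bb]=30c_1^2-15c_2+18c_1h+9h^2-24\delta_{11}.
\end{equation}
Eliminating $c_2$ and $\delta_{11}$ with Lemma \ref{dictionary} turns the right hand side into
\[
27c_1^2+\tfrac{45}{2}c_1h+9h^2-12\delta_1(10\lambda-\delta_0-\delta_1)-\tfrac92\kappa_2,
\]
where $c_1=\lambda+\delta_1$ and $h=9\lambda-\delta_0-3\delta_1$. This expands to the stated formula.
\end{proof}

The earlier computations start from a basis of the codimension-$2$ classes, provided by Faber's determination of the Chow ring of $\Mb3$ \cite{Fa}, and solve for seven coefficients. Faber and Pagani do this with computer-assisted intersection theory on $\Mb{0,8}$ and two test surfaces. Schmitt and van Zelm \cite{SvZ} prove, and implement on a computer, a general formula for intersecting loci of admissible covers with boundary strata. Lian \cite{Li} treats covers of any degree $d$ by analyzing admissible covers over seven boundary surfaces; for $d=2$, his Theorem 1.4 is $4!$ times the formula above.

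The argument given here uses neither a basis of $A^2(\Mb3)$ nor stacks of admissible covers, and it meets no excess intersection with $\Bb$. Its main new ingredient is the vector bundle of Section \ref{quartics}, which extends the spaces of quartics invariant under a reflection to all pairs of a point and a line. This bundle also gives the degree $225$ of the variety of bielliptic quartics directly (Remark \ref{degree}); in \cite{FP} that number is deduced from the class on $\Mb3$.

Several other ingredients are borrowed. The division of genus $3$ curves into plane quartics and hyperelliptic curves already underlies \cite{Fa}. The Hodge classes of stable and pseudostable curves are compared, in every genus, in \cite{CGROW}. Our first test surface and its count come from \cite{Fa,FP}, and the second is a variant of one of the boundary surfaces of \cite{Fa,Li}.

We work over $\mathbb{C}$. Chow groups have rational coefficients, and all fundamental classes are stack classes.

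\section{Bielliptic involutions}

A connected reduced projective curve is \emph{pseudostable} if it has only nodes and ordinary cusps, its dualizing sheaf is ample, and it has no elliptic tail (a connected subcurve of arithmetic genus $1$ meeting the rest in one node). Pseudostable curves of genus $3$ form a smooth proper Deligne--Mumford stack $\cP$ \cite{Sc}, \cite[Section 2]{HH}. We denote by $\cB$ and $\cH$ the closures in $\cP$ of the loci of smooth bielliptic and smooth hyperelliptic curves.

Let $C$ be a stable or pseudostable curve of genus $3$, and let $\Def(C)$ be the germ of the base of its universal deformation.

\begin{definition}
An involution $\sigma$ of $C$ is \emph{bielliptic} if it has finitely many fixed points and $C/\sigma$ has arithmetic genus $1$.
\end{definition}

The following lemma is standard deformation theory.

\begin{lemma}\label{local}
The closure of the locus of smooth bielliptic curves in $\Def(C)$ is the union of the fixed loci $\Def(C)^\sigma$ of the bielliptic involutions $\sigma$. These loci are smooth, of dimension $4$, and pairwise distinct. If $\sigma$ fixes a cusp, then that cusp persists only in codimension $2$ in $\Def(C)^\sigma$.
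\end{lemma}

\begin{proof}
The automorphism group of a nearby fiber is the stabilizer of its base point in the finite group $\Aut(C)$. For any involution $\sigma$, the locus $\Def(C)^\sigma$ is smooth, and the genus of the quotient is constant along it. So we must decide when it contains smooth curves.

The map from $\Def(C)$ to the product of the deformation spaces of the singular points is an equivariant submersion, and hence is a submersion on fixed loci. Two singular points exchanged by $\sigma$ can therefore be smoothed together. Suppose that $\sigma$ has finitely many fixed points. Then it sends $(x,y)$ to $(-x,-y)$ or $(y,x)$ at a fixed node, and to $(x,-y)$ at a fixed cusp. It thus acts trivially on the parameters of the deformations $xy=t$ and $y^2=x^3+ax+b$. This gives smoothability, and also the last assertion. If instead $\sigma$ fixes a component pointwise, then it acts at some node by $(x,-y)$, which forces $t=0$.

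Finally, let a group $G$ act faithfully on a smooth curve of genus $3$, with quotient of genus $g'$ and $n$ branch points. Its fixed locus in the deformation space has dimension $3g'-3+n$, which is $4$ for a bielliptic involution. Whenever this dimension is $4$, the Riemann--Hurwitz formula gives $4\geq|G|(2g'-2+n/2)\geq\frac32|G|$, so $|G|\leq2$. Hence two bielliptic involutions cannot have the same fixed locus.
\end{proof}

\section{Replacing elliptic tails by cusps}\label{cusps}

Let $V$ be the Hodge bundle of $\cP$, with fiber $H^0(C,\omega_C)$, and put $c_i=c_i(V)$ and $h=[\cH]$. Let $\pi$ be the universal curve over $\Mb3$, and let $\cE$ be the divisor on it swept out by the elliptic tails. By \cite[Theorem 1.1 and Section 3]{HH}, contracting the tails to cusps defines a morphism $T\colon\Mb3\to\cP$, which is an isomorphism away from the divisor $\Delta_1$. The relative dualizing sheaf of the contracted family pulls back to $L=\omega_\pi(\cE)$, and $T^*V=\pi_*L$.

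Locally, $T$ is given by the usual stable reduction of a cusp. In the versal family $Y^2=X^3+aX+b$, substitute
\begin{equation}\label{weights}
a=t^4A,\qquad b=t^6B,
\end{equation}
where $(A,B)\neq(0,0)$ runs over a curve transversal to the orbits of the scaling with weights $(4,6)$. The weighted blow-up $X=t^2x$, $Y=t^3y$ replaces the cusp over $t=0$ by the tail $y^2=x^3+Ax+B$, attached at a node with smoothing parameter $t$. Done at every cusp, this turns the universal deformation of a pseudostable curve into that of a stable curve. So \eqref{weights} describes $T$ in local coordinates.

Let $\Delta_{11}\subset\Mb3$ be the irreducible $4$-dimensional locus of curves with at least two elliptic tails, and let $\delta_{11}$ be its class.

\begin{proposition}\label{pullback}
We have $T^*[\cB]=[\Bb]+24\delta_{11}$.
\end{proposition}

\begin{proof}
By Lemma \ref{local}, the curves in $\cB$ with exactly one cusp form a locus of dimension at most $2$, so its preimage has dimension at most $3$. The preimage of the locus of curves with more cusps is $\Delta_{11}$. It remains to find the multiplicity of $T^*[\cB]$ along $\Delta_{11}$.

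A general point of $\Delta_{11}$ maps to a curve $C$ whose normalization has genus $1$, with cusps at two general points $p,q$. The only nontrivial automorphism of $C$ is $\sigma\colon z\mapsto p+q-z$. It is bielliptic, since the quotient is a rational curve with one cusp. Choose deformation parameters $(a_1,b_1)$ and $(a_2,b_2)$ of the two cusps that are exchanged by $\sigma$. By Lemma \ref{local}, the local equations of $\cB$ are $a_1=a_2$ and $b_1=b_2$. By \eqref{weights}, they pull back to
\[
A_1t_1^4=A_2t_2^4,\qquad B_1t_1^6=B_2t_2^6 .
\]
When the two tails are not isomorphic, these binary forms in $t_1,t_2$ have no common factor. The multiplicity along $\Delta_{11}=\{t_1=t_2=0\}$ is therefore $4\cdot6$.
\end{proof}

\begin{lemma}\label{canonical}
The dualizing sheaf of every curve in $\cP$ is globally generated, and $\cQ=\cP\setminus\cH$ is the stack of plane quartics with at most nodes and ordinary cusps.
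\end{lemma}

\begin{proof}
For our curves, \cite[Theorems 3.3 and 3.6]{CFHR} say the following. If every proper subcurve meets its complement in at least two nodes, then $\omega_C$ is globally generated. If it always does so in at least three nodes, then either $\omega_C$ is very ample, or $C$ is a double cover $y^2=f_8(x_1,x_2)$ of $\PP^1$.

The first hypothesis always holds, because in genus $3$ a separating node cuts off an elliptic tail. If the second fails, then $C$ consists of two curves of genus $1$ meeting in two nodes. Such curves, like the double covers of $\PP^1$, are limits of smooth hyperelliptic curves. So every curve outside $\cH$ is a canonically embedded quartic. Conversely, a quartic with only nodes and cusps is pseudostable, and it lies outside $\cH$ because very ampleness is an open condition.
\end{proof}

The universal curve over $\cP$ therefore maps to the $\PP^2$-bundle $\Proj\Sym V$. The push-forward of its fundamental class has the form $4\zeta+\nu$, where $\zeta=c_1(\cO(1))$ and $\nu\in A^1(\cP)$.

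We recall Mumford's relations \cite{Mu}: on $\Mb3$ we have $\ch_2(\pi_*\omega_\pi)=0$ and $\kappa_1=12\lambda-\delta_0-\delta_1$, and on $\Mb2$ we have $10\lambda=\delta_0+2\delta_1$. We also use the class $[\Hb]=9\lambda-\delta_0-3\delta_1$ of the hyperelliptic divisor in $\Mb3$ \cite[Section 3.H]{HM}.

\begin{lemma}\label{dictionary}
On $\cP$ we have $\nu=h-c_1$. After pull-back to $\Mb3$,
\begin{align*}
c_1&=\lambda+\delta_1, & 2c_2&=2c_1^2+c_1h-\kappa_2,\\
h&=9\lambda-\delta_0-3\delta_1, & 2\delta_{11}&=c_1^2-2c_2+\delta_1(10\lambda-\delta_0-\delta_1).
\end{align*}
\end{lemma}

\begin{proof}
Let $\iota\colon\Mb{1,1}\times\Mb{2,1}\to\Mb3$ be the gluing map, and let $e$ and $\psi$ be the cotangent classes of the two factors. The normal bundle of $\iota$ has class $-e-\psi$. Put $\gamma=\iota_*(e-\psi)$.

The divisor $\cE$ is the family of tails over $\Mb{1,1}\times\Mb{2,1}$. Since the tails are contracted, $L|_\cE$ is the pull-back of a line bundle $M$ on this base. Restricting to the node, where $\omega_\pi$ is trivial, gives $c_1(M)=-\psi$. The sequence
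\[
0\to\pi_*\omega_\pi\to\pi_*L\to\iota_*M\to0
\]
is exact, because $R^1\pi_*\omega_\pi$ has no torsion. By Grothendieck--Riemann--Roch, $\ch(\iota_*M)=\delta_1+\frac12\gamma+\cdots$. Hence
\[
c_1=\lambda+\delta_1,\qquad c_1^2-2c_2=\gamma .
\]

Next we compute $\pi_*c_1(L)^2$ and $\pi_*c_1(L)^3$ in two ways. Write $K=c_1(\omega_\pi)$, so that $c_1(L)-K=[\cE]$. On $\cE$, the class $c_1(L)$ equals $-\psi$, while $K$ and $K^2$ push forward to $1$ and $e$. On the $\PP^2$-bundle, $\zeta^2$, $\zeta^3$, and $\zeta^4$ push forward to $1$, $c_1$, and $c_1^2-c_2$. Factoring $c_1(L)^n-K^n$ on one side, and pushing forward $\zeta^n(4\zeta+\nu)$ on the other, we find
\[
\kappa_1+\delta_1=4c_1+\nu,\qquad \kappa_2+\gamma=4(c_1^2-c_2)+c_1\nu .
\]
The first equation says that $T^*(c_1+\nu)=9\lambda-\delta_0-3\delta_1=[\Hb]$. Applying $T_*$ gives $c_1+\nu=h$, and thus the formulas for $\nu$ and $h$. The second equation then gives the formula for $c_2$.

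Finally, marking classes on $\Mb{2,1}$ with a prime, we have
\[
\iota^*\lambda=e+\lambda',\qquad \iota^*\delta_0=12e+\delta_0',\qquad \iota^*\delta_1=\delta_1'-e-\psi .
\]
Since $10\lambda'=\delta_0'+2\delta_1'$, this yields $\iota^*(10\lambda-\delta_0-\delta_1)=\delta_1'-(e-\psi)$. Pushing forward gives $\delta_1(10\lambda-\delta_0-\delta_1)=2\delta_{11}-\gamma$.
\end{proof}

\section{The class of the locus of bielliptic quartics}\label{quartics}

A reflection of $\PP^2$ is determined by its center $p$ and its axis $\ell$, with $p\notin\ell$. We extend the space of invariant quartics to the pairs with $p\in\ell$.

For any pair $(p,\ell)$, let $U$ be the $4$-dimensional space of quadratic forms whose polar with respect to $p$ vanishes on $\ell$. Let $F$ be the space of quartic forms spanned by products of two elements of $U$. Choose coordinates $x_1,x_2,x_3$ in which $p$ is the $i$th coordinate point and $\ell=\{x_j=0\}$; thus $i=j$ exactly when $p\notin\ell$. Then $U$ is spanned by $x_ix_j$ and the three quadratic monomials not involving $x_i$. So $F$ consists of the forms
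\begin{equation}\label{forms}
g_0\,(x_ix_j)^2+g_2\,x_ix_j+g_4,
\end{equation}
where $g_k$ is a form of degree $k$ in the two variables other than $x_i$. Its dimension is always $9$, so the spaces $F$ form a $\mathrm{GL}_3$-equivariant vector bundle on $\PP^2\times\check{\PP}^2$. There are two cases.
\begin{enumerate}
\item If $i=j$, the forms \eqref{forms} are the quartics that are even in $x_i$.
\item If $i\neq j$, they are spanned by the monomials $x_1^{m_1}x_2^{m_2}x_3^{m_3}$ with $m_i\leq m_j$. Such a quartic is singular at $p$, its quadratic part there is a multiple of $x_j^2$, and its cubic part is divisible by $x_j$. So the singularity is \emph{neither a node nor an ordinary cusp}.
\end{enumerate}

\begin{proposition}\label{open}
On $\cQ$ we have $[\cB]=30c_1^2-15c_2$.
\end{proposition}

\begin{proof}
The equation of the universal quartic over $\cQ$ is a section of $\Sym^4V\otimes N$, where $N$ is a line bundle of class $\nu$. By Lemma \ref{dictionary}, $\nu=-c_1$ on $\cQ$. Let $\rho\colon\mathcal{Y}\to\cQ$ be the bundle of pairs $(p,\ell)$ in the canonical plane. The equation induces a section of the rank $6$ bundle
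\[
G=(\Sym^4V/F)\otimes N
\]
on $\mathcal{Y}$. Let $Z$ be its zero scheme. Since $\cQ$ is the quotient of an open subset of $\PP^{14}$ by $\mathrm{PGL}_3$, the stack $Z$ is the quotient of an open subset of the bundle of lines in $F$ over $\PP^2\times\check{\PP}^2$. So $Z$ is smooth and irreducible of codimension $6$, and $[Z]=c_6(G)$.

By case (2) above, $p\notin\ell$ at every point of $Z$. Every involution of a smooth quartic is induced by a reflection $x_i\mapsto-x_i$, and the equation is then even in $x_i$, as it is not divisible by $x_i$. Such an involution is bielliptic, since the axis meets the curve in four distinct points. So the fiber of $Z$ over a smooth quartic is its set of bielliptic involutions. By Lemma \ref{local}, $Z$ maps birationally onto $\cB\cap\cQ$. Therefore
\[
[\cB]=\rho_*c_6(G)=\alpha c_1^2+\beta c_2
\]
for universal constants $\alpha,\beta$, which depend only on the linear algebra above.

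To find them, let a torus act on $x_1,x_2,x_3$ with weights $w_1,w_2,w_3$, which stand for the Chern roots of $V$. Bott's formula \cite{EG} computes the push-forward of $c_6(G)$ as a sum over the fixed points, each contributing the product of the weights of $G$ divided by the product of the tangent weights. The fixed points are the nine pairs $(i,j)$. The tangent weights at $(i,j)$ have product $e_ie_j$, where $e_i=\prod_{k\neq i}(w_i-w_k)$. The fiber of $G$ has as a basis the six monomials that do not occur in \eqref{forms}, and $x_1^{m_1}x_2^{m_2}x_3^{m_3}$ has weight $\sum_k(m_k-1)w_k$.

A fixed point contributes only if $F$ contains every monomial of weight zero. For $w=(-1,0,1)$ these monomials are $x_2^4$, $x_1x_2^2x_3$, and $x_1^2x_3^2$. For $w=(1,2,5)$ they are $x_2^4$ and $x_1^3x_3$. This leaves the following terms.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
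w&(i,j)&\text{weights of }G&e_ie_j&\text{contribution}\\ \hline
(-1,0,1)&(2,2)&-3,-1,1,3,-1,1&1&-9\\
&(3,1)&4,3,2,2,1,1&4&12\\
&(1,3)&-4,-3,-2,-2,-1,-1&4&12\\ \hline
(1,2,5)&(2,2)&-3,1,5,9,-1,3&9&45\\
&(3,1)&12,9,8,6,5,3&48&1620
\end{array}
\]
In the two cases $(c_1,c_2)$ equals $(0,-1)$ and $(8,17)$. Hence $-\beta=15$ and $64\alpha+17\beta=1665$, so $\alpha=30$.
\end{proof}

\begin{remark}\label{degree}
A general net of quartics has only nodes and cusps, and on it $V=\cO(1)^{\oplus3}$ by adjunction. So the variety of bielliptic quartics in $\PP^{14}$ has degree $30\cdot9-15\cdot3=225$.
\end{remark}

\begin{corollary}\label{shape}
On $\cP$ we have $[\cB]=30c_1^2-15c_2+u\,c_1h+v\,h^2$ for some $u,v\in\mathbb{Q}$.
\end{corollary}

\begin{proof}
By Proposition \ref{open}, the class $[\cB]-30c_1^2+15c_2$ is supported on $\cH$. So it is the push-forward of a divisor class on $\Hb$. The coarse space of $\Hb$ is $\overline{M}_{0,8}/\mathbb{S}_8$, hence $A^1(\Hb)$ is spanned by the three boundary classes $\xi_0,\xi_1,\delta_1$. On $\Hb$ we have
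\[
\delta_0=\xi_0+2\xi_1,\qquad 28\lambda=3\xi_0+8\xi_1+8\delta_1
\]
by \cite[Section 4, in particular Proposition 4.7]{CH}. So $A^1(\Hb)$ is spanned by the restrictions of $\lambda,\delta_0,\delta_1$, or equivalently by those of $c_1,h,\delta_1$. Since $[\Hb]=T^*h$ and $T_*\delta_1=0$, the last three push forward to $c_1h$, $h^2$, and $0$.
\end{proof}

\section{Test surfaces}\label{tests}

By Proposition \ref{pullback} and Corollary \ref{shape},
\begin{equation}\label{partial}
[\Bb]=30c_1^2-15c_2+u\,c_1h+v\,h^2-24\delta_{11}.
\end{equation}
We evaluate both sides on two surfaces, using Lemma \ref{local} on the left and Lemma \ref{dictionary} on the right.

The first surface is $S_1=C\times C$, where $C$ is a general curve of genus $2$, with hyperelliptic involution $\tau$. The fiber over $(p,q)$ is $C$ with $p$ and $q$ identified. Over the diagonal $D$, it is $C$ with a nodal rational tail attached at $p$. Let $K_1,K_2$ be the canonical classes of the factors. Then
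\[
\lambda=0,\qquad \delta_0=-K_1-K_2-2D,\qquad \delta_1=D,\qquad \delta_{11}=0,
\]
so $c_1=D$ and $h=K_1+K_2-D$. From $K_1K_2=4$, $K_iD=2$, and $D^2=-2$ we get
\[
(c_1^2,\ c_2,\ c_1h,\ h^2,\ \delta_{11})=(-2,\ 0,\ 6,\ -2,\ 0).
\]

A bielliptic involution of a fiber must induce $\tau$ on $C$. The quotient has genus $0$ if $p=q$ or if $\tau$ exchanges $p$ and $q$. It has genus $1$ if $p$ and $q$ are distinct Weierstrass points. This gives $30$ points of $S_1$, each with one bielliptic involution. At such a point, $S_1$ is immersed in the deformation space and the involution acts by $-1$ on its tangent plane, so $S_1$ is transversal to the fixed locus. Thus \eqref{partial} reads $30=-60+6u-2v$, that is,
\begin{equation}\label{first}
3u-v=45 .
\end{equation}

The second surface is the stack $S_2=\Mb{1,2}$, with two fixed general elliptic tails $E_1\not\cong E_2$ attached at the marked points. Now let $D$ be the divisor where the marked points lie on a rational tail, and let $\psi$ be the common value of the two cotangent classes. On $\Mb{1,2}$ we have $\psi=\lambda+D$, $\psi D=0$, and $\psi^2=-D^2=\frac1{24}$. The branches of $\Delta_1$ restrict to $-\psi$, $-\psi$, and $D$, and $\Delta_{11}$ is the union of their pairwise intersections. Hence
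\[
\delta_0=12\lambda,\qquad \delta_1=D-2\psi,\qquad \delta_{11}=\psi^2-2\psi D .
\]
It follows that $c_1=-\psi$, $h=3\psi$, and $10\lambda-\delta_0-\delta_1=D$, so
\[
(c_1^2,\ c_2,\ c_1h,\ h^2,\ \delta_{11})=\tfrac1{24}\,(1,\ -1,\ -3,\ 9,\ 1).
\]

A bielliptic involution $\sigma$ of a fiber cannot preserve both $E_1$ and $E_2$. Otherwise it would have six smooth fixed points, and these would persist in a smoothing, where there are only four. So $\sigma$ exchanges some $E_i$ with a third elliptic tail $E$. This happens at exactly two points of $S_2$: the points of $D$ where the fiber is a $\PP^1$ with tails $E_1,E_2,E$, and $E\cong E_i$ for $i=1$ or $2$. Each of these fibers has two bielliptic involutions. They are given by the two isomorphisms of pointed curves $E\to E_i$, and they act by $-1$ on the remaining tail.

To check transversality, let $t$ be a smoothing parameter for the node on $E$, and let $J$ be a function on the deformation space that equals the $j$-invariant of this tail along $t=0$. The functions $t-\sigma^*t$ and $J-\sigma^*J$ vanish on the fixed locus of $\sigma$. On $S_2$ they restrict to $t$ and $J-j(E_i)$, which are local coordinates. So each involution contributes $1$ in a local chart of $S_2$. Both points of $S_2$ have an automorphism group of order $2$, and therefore
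\begin{equation}\label{two}
\int_{S_2}[\Bb]=2\cdot2\cdot\tfrac12=2 .
\end{equation}
Thus \eqref{partial}, multiplied by $24$, reads $48=30+15-3u+9v-24$, that is,
\begin{equation}\label{second}
3v-u=9 .
\end{equation}
Equations \eqref{first} and \eqref{second} give $u=18$ and $v=9$. This completes the proof of Theorem \ref{main}.

\begin{remark}\label{error}
The class printed in \cite[Theorem 1]{FP} is
\[
\tfrac{2673}{2}\lambda^2-267\lambda\delta_0-651\lambda\delta_1+\tfrac{27}{2}\delta_0^2+69\delta_0\delta_1+\tfrac{177}{2}\delta_1^2-\tfrac92\kappa_2 .
\]
On $S_2$ the seven monomials have degrees $0,0,-\frac1{24},0,-\frac12,\frac18,\frac1{24}$, so this class has degree $\frac72$ there. That contradicts the count \eqref{two}, which relies only on Lemma \ref{local}. The printed class exceeds the class of Theorem \ref{main} by $\frac32h(c_1+3h)$. This difference has degree zero on $S_1$ and on a general net of quartics, so the numbers $30$ and $225$ found in \cite{FP} are unaffected.
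\end{remark}

\end{document}
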